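\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Or}{\mathcal O}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ops}{\mathrm{Op}_\Sigma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fe}{\mathfrak e}
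\newcommand{\Wn}[1]{\|#1\|_{\mathrm W}}

\title{Optimal time scales in the Egorov theorem\\ for a spin coupled to an oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gat, Lein and Teufel approximated the quantum dynamics of a spin-$\frac12$ particle by a Hamiltonian flow on $\R^{2d}\times\Sp^2$. We find the optimal form of their long-time Egorov theorem for Rabi-type Hamiltonians. On the time scale $\eps^{-\gamma}$ the error is of order $\eps^{2-4\gamma}$ for matrix-valued observables if $\gamma\le\frac12$, and of order $\eps^{\max(3-5\gamma,\,1-\gamma)}$ for scalar observables if $\gamma<1$. The Jaynes--Cummings model shows that these exponents and ranges cannot be improved. Off resonance, or away from the oscillator vacuum, the range for matrix-valued observables grows to $\gamma<\frac23$, which is again optimal.
\end{abstract}

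\tableofcontents

\section{Introduction}

We study the semiclassical dynamics of a spin-$\frac12$ particle with state space $L^2(\R^d,\C^2)$. The Hamiltonian $\hat h$ is the $\eps$-Weyl quantization of
\[
h_0(z)+\eps\bigl(\fh_0(z)+\fh(z)\cdot\sigma\bigr),\qquad z=(q,p)\in\R^{2d},
\]
where $\sigma$ is the vector of Pauli matrices. Observables evolve by conjugation with $U_t=\e^{-\ii t\hat h/\eps}$.

Without spin, the Egorov theorem approximates this evolution by transport along a classical flow. The approximation is controlled up to times of order $|\ln\eps|$ in general \cite{BGP99,BR02}, and up to negative powers of $\eps$ for integrable flows \cite{BR02}. With spin, the leading order consists of the flow of $h_0$ and a precession along its trajectories; see \cite{BG04}, and \cite{As16} for logarithmic times. Using the calculus of \cite{St57,VG89}, Bolte, Glaser and Keppeler \cite{BGK01} expressed this as a flow $\Phi^0$ on $\Sigma=\R^{2d}\times\Sp^2$. In $\Phi^0$ the spin does not act back on the trajectory.

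Gat, Lein and Teufel \cite{GLT} included the back-reaction by passing to the Hamiltonian flow $\Phi^\eps$ of
\[
h=h_0+\eps h_1,\qquad h_1(z,n)=\fh_0(z)+\sqrt3\,\fh(z)\cdot n .
\]
Equations of this kind also underlie the spin-mapping method of molecular dynamics \cite{RR19}. With $\Ops$ the quantization on $\Sigma$ and $T>0$ fixed, the error of the approximation is
\begin{equation}\label{error}
E_t(a):=U_t^*\,\Ops(a)\,U_t-\Ops(a\circ\Phi^\eps_t),\qquad
\cE_\gamma(a):=\sup_{|t|\le T\eps^{-\gamma}}\|E_t(a)\| .
\end{equation}
It is shown in \cite[Theorem 3.1]{GLT} that $\cE_0(a)=\Or(\eps)$ in general, and that $\cE_0(a)=\Or(\eps^2)$ if $a$ is \emph{scalar}, that is, independent of $n$. If $d=1$, $h_0$ is the harmonic oscillator, $\fh_0=0$ and $\fh$ is affine, \cite[Theorem 3.3]{GLT} gives the long-time bounds in the first column of the table below. This class contains the Rabi and Jaynes--Cummings models. Their semiclassical behaviour is studied from a physical point of view in \cite{GLT13,CMAT26}, but we know of no later improvement of these norm estimates.

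Our main result is the optimal form of the long-time theorem. Call $a$ \emph{canonical} if it is affine in $n$. Every matrix-valued observable has exactly one canonical symbol. For $d=1$ and compactly supported $a$ we obtain the following bounds on $\cE_\gamma(a)$, each listed with the range in which it tends to zero.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
symbol & \cite{GLT} & Theorem \ref{thm:long} & Theorem \ref{thm:off}\\ \hline
general & $\eps^{1-4\gamma}$, \ $\gamma<\frac14$ & $\eps^{1-2\gamma}$, \ $\gamma<\frac12$ & $\eps^{1-\gamma}+\eps^{2-3\gamma}$, \ $\gamma<\frac23$\\
canonical & $\eps^{1-4\gamma}$, \ $\gamma<\frac14$ & $\eps^{2-4\gamma}$, \ $\gamma<\frac12$ & $\eps^{2-3\gamma}$, \ $\gamma<\frac23$\\
scalar & $\eps^{3/2-3\gamma}$, \ $\gamma<\frac12$ & $\eps^{\max(3-5\gamma,1-\gamma)}$, \ $\gamma<1$ & $\eps^{2-2\gamma}$, \ $\gamma<1$
\end{tabular}
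\end{center}
The middle column needs no hypothesis beyond those of \cite{GLT}, and \emph{all its exponents and ranges are optimal} (Theorem \ref{thm:sharp}). For $\gamma\le\frac12$ it holds in any dimension and without decay of $a$. The last column applies off resonance, or if $a$ vanishes near $z=0$. Its ranges are optimal too, and so is the exponent $2-3\gamma$ for $\frac12<\gamma\le\frac23$. We do not claim that the remaining exponents in that column are optimal. We also show, for general Hamiltonians and bounded times, that the second-order estimate holds for all matrix-valued observables (Theorem \ref{thm:short}).

The main difficulty is the range $\gamma>\frac12$. There $a\circ\Phi^\eps_t$ oscillates on scales below $\sqrt\eps$, and the Calder\'on--Vaillancourt theorem gives no uniform bound. We use Floquet theory for the spin, as does \cite{GLT13}, and then freeze the Floquet frequency at its value on the conserved energy. The remaining perturbation series has the small parameter $\eps t$ rather than $\eps t^2$, and its terms quantize to bounded Fourier integral operators. Near the origin at one-photon resonance we use the classical method of averaging instead.

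Section \ref{sec:weyl} collects the calculus. The Egorov theorems are stated and proved in Section \ref{sec:egorov}, using properties of the flow that we establish in Section \ref{sec:flow}. Section \ref{sec:JC} derives the matching lower bounds in the Jaynes--Cummings model.

\section{Weyl calculus}\label{sec:weyl}

Throughout, $\eps$ is small and $\Lambda:=1+T\eps^{-\gamma}$. The constants in $\lesssim$ and $\Or(\cdot)$ do not depend on $\eps$ or on $|t|\le\Lambda$. They are uniform when the symbols range over bounded sets of the spaces in question.

\subsection{Norm estimates on $\R^{2d}$}

We write $\Op$ for the $\eps$-Weyl quantization and $\sharp$ for the Moyal product, and set $\{f,g\}=\nabla_pf\cdot\nabla_qg-\nabla_qf\cdot\nabla_pg$. The Calder\'on--Vaillancourt and Hilbert--Schmidt bounds read \cite{Zw12}
\begin{align}
\|\Op(b)\|&\le C_d\max_{|\alpha|\le N_d}\eps^{|\alpha|/2}\|\partial^\alpha b\|_\infty,\label{CV}\\
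\|\Op(b)\|&\le\|\Op(b)\|_{\rm HS}=(2\pi\eps)^{-d/2}\|b\|_{L^2}.\label{HS}
\end{align}
We need a third bound, which places no restriction on the gradient of a phase. Let $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.

\begin{lemma}\label{lem:FIO}
Let $d=1$. There are $\delta,C>0$ such that, for $S,c\in C_c^\infty(\R^2)$ with $S$ real and $\eps^{|\alpha|/2}|\partial^\alpha S|\le\delta$ for $2\le|\alpha|\le7$,
\[
\|\Op(\e^{\ii S}c)\|\le C\max_{|\alpha|\le10}\eps^{|\alpha|/2}\|\partial^\alpha c\|_\infty .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. The norm of $\Op(b)$ equals the norm of left multiplication by $\Op(b)$ on Hilbert--Schmidt operators. By \eqref{HS} this is the $L^2(\R^2)$ operator norm of
\[
f\mapsto (b\,\sharp f)(z)=\frac1{2\pi}\int\e^{\ii z\cdot\xi}\,b(z-\tfrac12J\xi)\,\hat f(\xi)\dd\xi .
\]
We use the theorem of Asada and Fujiwara \cite{AF78} in the form \cite[Theorem 2.1]{RS}. It states that a smooth kernel $\e^{\ii\varphi(z,\xi)}g(z,\xi)$ with real $\varphi$ defines an operator on $L^2(\R^2)$ of norm at most $C\max_{|\alpha|,|\beta|\le5}\|\partial_z^\alpha\partial_\xi^\beta g\|_\infty$, if $|\det\partial_z\partial_\xi\varphi|$ is bounded below and $\partial_z\partial_\xi\varphi$ has bounded derivatives up to order five. The constant depends only on these bounds. Here $\varphi=z\cdot\xi+S(z-\frac12J\xi)$, so $\partial_z\partial_\xi\varphi=1-\frac12S''J$ is uniformly close to the identity.
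\end{proof}

\subsection{Weyl calculus on $\R^{2d}\times\Sp^2$}

Let $\langle\cdot\rangle$ be the mean over $n\in\Sp^2$. As in \cite{GLT},
\[
\Op_{\Sp^2}(b)=\bigl\langle b\,(1+\sqrt3\,n\cdot\sigma)\bigr\rangle,\qquad \Ops=\Op\circ\Op_{\Sp^2}.
\]
Thus $\sqrt3\,n_j$ quantizes to $\sigma_j$, and $\hat h=\Ops(h)$. Let $\cP$ be the $L^2(\Sp^2)$-orthogonal projection onto affine functions of $n$, and $\cQ=1-\cP$. Then $\Ops\circ\cQ=0$, and
\[
\|\Ops(b)\|\le3\Wn b,\qquad\text{where }\Wn b:=\sup_n\|\Op(b(\cdot,n))\| .
\]
The operators $\cP$ and $\cQ$ are bounded for $\Wn\cdot$. We consider two classes of Hamiltonians.

\begin{assumption}\label{A1}
The functions $h_0,\fh_0,\fh$ are real and smooth. All derivatives of $h_0$ of order at least two, and of $\fh_0,\fh$ of order at least one, are bounded.
\end{assumption}

\begin{assumption}[Rabi type]\label{A2}
The function $h_0$ is a positive definite quadratic form, $\fh_0=0$, and $\fh$ is real and affine. We write $\fh_c=\fh(0)$ and denote the flow of $h_0$ by $R_t$.
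\end{assumption}

Let $\fH(z)$ be the skew matrix with $\fH(z)n=2\fh(z)\wedge n$. The flow $\Phi^\eps$ is defined by $\dot q=\nabla_ph$, $\dot p=-\nabla_qh$, $\dot n=\fH n$, and it conserves $h$. Its generator is
\[
L=L_0+\eps L_1,\qquad L_0=\{h_0,\cdot\}+(\fH n)\cdot\nabla_n,\qquad L_1=\{h_1,\cdot\},
\]
and $L_0$ generates $\Phi^0$. Since $\Phi^0_t$ acts on each sphere by a rotation, $\cP$ commutes with $L_0$ and with composition by $\Phi_t^0$. The next lemma is a form of \cite[Lemma 2.4]{GLT}.

\begin{lemma}\label{lem:comm}
Let $b_s$ be a smooth family in $C_b^\infty(\Sigma)$. Under Assumption \ref{A2},
\begin{equation}\label{duhamel}
U_t^*\Ops(b_t)U_t-\Ops(b_0)=\int_0^tU_s^*\,\Ops\bigl((\partial_s+L)b_s-\eps L_1\cQ b_s\bigr)\,U_s\dd s .
\end{equation}
Under Assumption \ref{A1} the same holds up to $\Or(\eps^2|t|)$ in norm.
\end{lemma}

\begin{proof}
We compute on Schwartz space, which $U_s$ preserves. Put $B=\Op_{\Sp^2}b$ and $H_1=\Op_{\Sp^2}h_1$. The symbol of $\frac\ii\eps[\hat h,\Ops b]$ is
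\[
\{h_0,B\}+\ii[H_1,B]+\tfrac\eps2\bigl(\{H_1,B\}-\{B,H_1\}\bigr)
\]
plus a Moyal remainder. The remainder involves derivatives of $h_0$ of order at least three and of $H_1$ of order at least two. So it is $\Or(\eps^2)$ in $C_b^\infty$, and it vanishes under Assumption \ref{A2}. The first two terms equal $\Op_{\Sp^2}(L_0b)$. For affine $f,g$ on $\Sp^2$, the matrix $\Op_{\Sp^2}(fg)$ is half the anticommutator of $\Op_{\Sp^2}f$ and $\Op_{\Sp^2}g$. Hence the third term is $\eps\,\Op_{\Sp^2}(L_1\cP b)$. Now differentiate $U_s^*\Ops(b_s)U_s$ in $s$.
\end{proof}

We record two consequences under Assumption \ref{A2}. Since $\partial_s(b_s\circ\Phi^\eps_s)=((\partial_s+L)b_s)\circ\Phi^\eps_s$, we have
\begin{equation}\label{Eint}
E_t(b_t)=\int_0^tE_s\bigl((\partial_s+L)b_s\bigr)\dd s\qquad\text{if all $b_s$ are canonical.}
\end{equation}
For scalar $a$ the choice $b_s=a\circ R_{t-s}$ gives
\begin{equation}\label{Escalar}
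E_t(a)=\eps\int_0^tE_s\bigl(L_1(a\circ R_{t-s})\bigr)\dd s .
\end{equation}
The symbols $L_1(a\circ R_{t-s})$ are canonical, and their derivatives are bounded uniformly in $t-s$.

\section{Egorov theorems}\label{sec:egorov}

We begin with bounded times. The point is that the term $\cQ b_s$ in \eqref{duhamel} stays small if it vanishes initially.

\begin{theorem}[$\Or(1)$-time Egorov theorem]\label{thm:short}
Under Assumption \ref{A1}, $\cE_0(a)=\Or(\eps^2)$ for every canonical $a\in C_b^\infty(\Sigma)$.
\end{theorem}

\begin{proof}
Let $S_\Lambda$ be the class of families $b$ with $|\partial_z^\alpha\partial_n^\beta b|\lesssim\Lambda^{|\alpha|}$ for all $\alpha,\beta$. Here $\Lambda=1+T$, but we keep track of $\Lambda$ for the next proof. By Proposition \ref{prop:derivatives}, composition with $\Phi^\eps_t$ or $\Phi^0_t$ preserves $S_\Lambda$. In particular $a(t):=a\circ\Phi^\eps_t\in S_\Lambda$. Taking $b_s=a(t-s)$ in Lemma \ref{lem:comm} gives
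\begin{equation}\label{EQ}
E_t(a)=-\eps\int_0^tU_s^*\,\Ops\bigl(L_1\cQ a(t-s)\bigr)U_s\dd s+\Or(\eps^2|t|).
\end{equation}
On the other hand,
\[
a(t)=a\circ\Phi^0_t+\eps\int_0^t\bigl(L_1a(s)\bigr)\circ\Phi^0_{t-s}\dd s ,
\]
and $\cQ(a\circ\Phi^0_t)=0$. Since $L_1S_\Lambda\subset\Lambda S_\Lambda$, we get $\cQ a(t)\in\eps\Lambda^2S_\Lambda$. By \eqref{CV} the integral term in \eqref{EQ} is $\Or(\eps^2\Lambda^4)$.
\end{proof}

For long times and $d=1$ we normalize the oscillator. A linear symplectic map brings $h_0$ to the form $\frac\omega2|z|^2$, and rescaling time replaces $(\omega,\fh)$ by $(1,\fh/\omega)$. So in all proofs for $d=1$ we take $h_0=I:=\frac12r^2$, where $q-\ii p=r\e^{\ii\theta}$. Then $R_t$ shifts $\theta$ by $t$. Writing $\Phi^\eps_t=(Z_t,n_t)$, conservation of $h$ gives
\begin{equation}\label{energy}
\bigl||Z_t|^2-|z|^2\bigr|\lesssim\eps\qquad\text{for all $t\in\R$ and $z$ in a bounded set.}
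\end{equation}
The proofs also use the Floquet frequency $\Omega(r)$ and the Floquet axis $\fe$ of the spin, which are constructed in Lemma \ref{lem:floquet}.

\begin{theorem}[Long-time Egorov theorem]\label{thm:long}
Let Assumption \ref{A2} hold.
\begin{enumerate}[(i)]
\item Let $0\le\gamma\le\frac12$ and $a\in C_b^\infty(\Sigma)$. Then $\cE_\gamma(a)=\Or(\eps^{1-2\gamma})$. The bound improves to $\Or(\eps^{2-4\gamma})$ if $a$ is canonical, and to $\Or(\eps^{3-5\gamma})$ if $a$ is scalar.
\item Let $d=1$, $\frac12<\gamma<1$, and let $a\in C_c^\infty(\Sigma)$ be scalar. Then $\cE_\gamma(a)=\Or(\eps^{1-\gamma})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Proposition \ref{prop:derivatives} applies, \eqref{EQ} holds without remainder, and $S_\Lambda$ quantizes to uniformly bounded operators because $\sqrt\eps\,\Lambda\lesssim1$. So \eqref{EQ} gives $\|E_t(a)\|\lesssim\eps\Lambda^2$ in general. For canonical $a$ the preceding proof gives $\eps^2\Lambda^4$. Inserting this into \eqref{Escalar} gives $\eps^3\Lambda^5$ for scalar $a$.

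(ii) Suppose first that $\Omega'(0)=0$ or that $a$ vanishes near $z=0$. By Proposition \ref{prop:osc} the integrand in \eqref{Escalar} is $\Or(1)$, and the claim follows.

After a radial partition of unity, it remains to treat $\Omega'(0)\ne0$ and $a$ supported in $|z|\le r_1/2$, with $r_1$ as in Proposition \ref{prop:cone}. By \eqref{duhamel} with $b_s=a\circ R_{t-s}$ we have $U_t^*\Op(a)U_t=\Op(a\circ R_t)+\Or(\eps\Lambda)$. It therefore suffices to prove
\[
\Wn{a\circ\Phi_t^\eps-a\circ R_t}\lesssim\eps\Lambda .
\]
Take $C_0$ and $v$ from Proposition \ref{prop:cone} and put $r_0=C_0(\eps^{3/2}\Lambda)^{1/2}\ge C_0\sqrt\eps$. Let $\chi$ be a radial cutoff on the scale $r_0$, equal to one for $r\le r_0$ and zero for $r\ge2r_0$. We split the symbol as $f_1+f_2+f_3$ with
\begin{gather*}
f_1=\chi\,\bigl(a(Z_t)-a(R_tz)\bigr),\qquad
f_2=(1-\chi)\bigl(a(R_{t+\eps tv}z)-a(R_tz)\bigr),\\
f_3=(1-\chi)\bigl(a(Z_t)-a(R_{t+\eps tv}z)\bigr).
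\end{gather*}
By \eqref{energy}, all three vanish for $r\ge r_1$, and $|f_1|\lesssim r_0$. So \eqref{HS} gives $\Wn{f_1}\lesssim\eps^{-1/2}r_0^2\lesssim\eps\Lambda$.

Next write $v=\tilde v/r$ and $\partial_\theta a=r\,g(r,\theta)$, where $\tilde v$ and $g$ are smooth in polar coordinates up to $r=0$. Then
\[
f_2=\eps t\,(1-\chi)\,\tilde v\int_0^1g\bigl(r,\theta+t+\tau\eps t\tilde v/r\bigr)\dd\tau .
\]
For $r\ge r_0$, the $z$-derivatives of order $k\ge1$ of $r,\theta,\tilde v,\chi$ are $\Or(r^{-k})$, and those of $\eps t\tilde v/r$ are $\Or(\eps\Lambda r^{-k-1})$. Both are $\Or(\eps^{-k/2})$, because $r_0\gtrsim\sqrt\eps$ and $\eps\Lambda r_0^{-2}\lesssim\eps^{-1/2}$. So \eqref{CV} gives $\Wn{f_2}\lesssim\eps\Lambda$.

Finally, Proposition \ref{prop:cone} and \eqref{HS} give
\[
\Wn{f_3}\lesssim\eps^{-1/2}\Bigl(\eps|\ln\eps|^{1/2}+\frac{\eps^2\Lambda}{r_0}+\frac{\eps^3\Lambda^2}{r_0^2}\Bigr)
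\lesssim|\eps\ln\eps|^{1/2}+\eps^{3/4}\Lambda^{1/2}+\eps\Lambda .
\]
This is $\Or(\eps\Lambda)$ because $\gamma>\frac12$.
\end{proof}

The bound in (ii) has the same order as the error of the decoupled flow $\Phi^0$. Section \ref{sec:JC} shows that this is unavoidable at resonance near the vacuum. Elsewhere $\Phi^\eps$ does better, also for spin observables.

\begin{theorem}[Egorov theorem off resonance]\label{thm:off}
Let Assumption \ref{A2} hold with $d=1$ and oscillator frequency $\omega$. Let $0\le\gamma<1$ and $a\in C_c^\infty(\Sigma)$. Assume that $2|\fh_c|\notin\omega\Z$, or that $a$ vanishes near $z=0$. Then:
\begin{enumerate}[(i)]
\item $\cE_\gamma(a)=\Or(\eps^{2-3\gamma})$ if $a$ is canonical, and $\cE_\gamma(a)=\Or(\eps^{1-\gamma}+\eps^{2-3\gamma})$ in general.
\item $\cE_\gamma(a)=\Or(\eps^{2-2\gamma})$ if $a$ is scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
By a radial partition of unity we may assume that $a$ is supported over one Floquet chart, in the sense of Section \ref{sec:floquet}. Then Proposition \ref{prop:osc}(i) applies.

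(i) Let $a$ be canonical and let $B_t$ be the approximation of $a\circ\Phi^\eps_t$ from that proposition. Since $\cQ B_t=\cQ(B_t-a\circ\Phi^0_t)$, we have $\Wn{L_1\cQ B_t}\lesssim\eps\Lambda^2$. Formula \eqref{duhamel} with $b_s=B_{t-s}$ now gives $\|E_t(a)\|\lesssim\eps^2\Lambda^3$. For general $a$,
\[
E_t(a)=E_t(\cP a)-\Ops\bigl((\cQ a)\circ\Phi^\eps_t-(\cQ a)\circ\Phi^0_t\bigr),
\]
and the last term is $\Or(\eps\Lambda)$ by the same proposition.

(ii) Put $a_s=a\circ R_{t-s}$ and consider the vector field $V_s=\{\cdot,a_s\}$. Since $(\partial_s+\partial_\theta)a_s=0$, we have $[V_s,\partial_\theta]=\partial_sV_s$. So \eqref{HF} gives
\[
L_1a_s=C_s+(\partial_s+L_0)W_s,\qquad C_s=\tfrac{\sqrt3}2\{\Omega,a_s\}\,\fe\cdot n,\qquad W_s=\tfrac{\sqrt3}2\,w_{V_s}\cdot n .
\]
Moreover $(\partial_s+L_0)C_s=0$. The canonical family $b_s=a_s-\eps W_s+\eps(t-s)C_s$ therefore satisfies
\[
(\partial_s+L)b_s=\eps^2L_1\bigl((t-s)C_s-W_s\bigr).
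\]
The symbols $C_s,W_s$ are bounded in $C_c^\infty$ and supported over the chart. For such symbols $\|E_s(\cdot)\|\lesssim1$ by Proposition \ref{prop:osc}. Hence \eqref{Eint} and part (i) give
\[
\|E_t(a)\|\lesssim\eps\|E_t(W_t)\|+\eps^2\Lambda^2\lesssim\eps\min(1,\eps^2\Lambda^3)+\eps^2\Lambda^2\lesssim\eps^2\Lambda^2 .
\]
In the last step we used the first entry of the minimum if $\eps\Lambda^2\ge1$, and the second otherwise.
\end{proof}

\section{Estimates on the classical flow}\label{sec:flow}

\subsection{Derivatives up to time $\eps^{-1/2}$}

The following extends the derivative bounds of \cite[Section 4]{GLT} to all orders and all $d$.

\begin{proposition}\label{prop:derivatives}
Let Assumption \ref{A1} hold with $\gamma=0$, or Assumption \ref{A2} with $\gamma\le\frac12$. Then composition with $\Phi^\eps_t$ or $\Phi^0_t$ preserves $S_\Lambda$, uniformly for $|t|\le\Lambda$.
\end{proposition}

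\begin{proof}
Write the equations of motion as $\dot x=f(x)$ in the variables $x=(\Lambda z,n)$, with $n\in\R^3$ and $|n|<2$. In these variables $S_\Lambda$ is the class with bounded derivatives. Under Assumption \ref{A2}, with $A$ the generator of $R_t$,
\[
Df=\operatorname{diag}(A,\fH)+\Or(\eps\Lambda+\Lambda^{-1}),\qquad D^kf=\Or(\Lambda^{-1})\quad(k\ge2).
\]
Here $\eps\Lambda\lesssim\Lambda^{-1}$, and $\operatorname{diag}(A,\fH)$ is skew for the scalar product given by $h_0$ on $\R^{2d}$ and the Euclidean one on $\R^3$. Under Assumption \ref{A1} with fixed $\Lambda$ the same holds with $A=0$.

By Gr\"onwall's lemma the propagator of the linearized equation is bounded for $|t|\le\Lambda$. A derivative of the flow of order $k\ge2$ solves this equation with zero initial value and a source that is $\Or(\Lambda^{-1})$ times products of derivatives of lower order. By induction all derivatives of the flow are bounded.
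\end{proof}

\subsection{Floquet frames}\label{sec:floquet}

From now on Assumption \ref{A2} holds, $d=1$ and $h_0=I$. We allow $r\in\R$ in $z=r(\cos\theta,-\sin\theta)$, and note that $\{f,g\}=\partial_If\,\partial_\theta g-\partial_\theta f\,\partial_Ig$. Let $Kn=e_3\wedge n$. We look for $F$ with values in $SO(3)$ and a function $\Omega(r)$ such that
\begin{equation}\label{floq}
\partial_\theta F=\fH F-\Omega FK .
\end{equation}
Part (i) below is Rellich's argument for analytic families \cite[Chapter II]{Ka}. It allows the Floquet multipliers to cross.

\begin{lemma}\label{lem:floquet}
\begin{enumerate}[(i)]
\item Equation \eqref{floq} has a solution with $\Omega$ real analytic on $\R$ and $F$ real analytic on $\R\times\Sp^1$.
\item If $2|\fh_c|\notin\Z$, it has a solution on a disc around $z=0$ with $F$ smooth in $z$ and $\Omega$ analytic in $r^2$.
\item Let $(\Omega,F)$ be either solution and $\fe=Fe_3$. For a vector field $V$ in the variables $(r,\theta)$ or $z$, define $w_V$ by $(VF)F^{-1}=w_V\wedge\cdot\,$. Then
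\begin{equation}\label{HF}
2(V\fh)\cdot n=(V\Omega)\,\fe\cdot n+L_0(w_V\cdot n)+w_{[V,\partial_\theta]}\cdot n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\partial_\theta D=\fH D$ and $D(r,0)=1$. The lift of $D(r,2\pi)$ to $SU(2)$ is $\alpha(r)-\ii\beta(r)\cdot\sigma$, with $\alpha,\beta$ analytic and $\alpha^2+|\beta|^2=1$. Either $\beta\equiv0$, or its zeros have finite order and the line through $\beta(r)$ extends analytically across them. In both cases $\beta=\beta_0\fe_0$ on $\R$, with an analytic scalar $\beta_0$ and an analytic unit vector $\fe_0$. Define $\Omega$ by $\alpha+\ii\beta_0=\e^{\ii\pi\Omega}$, and choose an analytic $F_0(r)\in SO(3)$ with $F_0e_3=\fe_0$ by parallel transport. Then $D(r,2\pi)F_0=F_0\e^{2\pi\Omega K}$. So $F=DF_0\e^{-\theta\Omega K}$ is periodic and solves \eqref{floq}.

(ii) Write $\Phi^0_t(z,n)=(R_tz,D_t(z)n)$. By assumption $D_{2\pi}(0)\neq1$. So for small $z$, $D_{2\pi}(z)$ is the rotation by $2\pi\Omega(z)$ about $\fe(z)$, for unique analytic $\Omega,\fe$ with $\Omega(0)=2|\fh_c|$ and $\fe(0)=\fh_c/|\fh_c|$. From $D_{2\pi}(R_tz)D_t(z)=D_t(z)D_{2\pi}(z)$ we see that $\Omega$ is radial and $\fe(R_tz)=D_t(z)\fe(z)$. Hence
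\[
P_t(z):=D_t(z)\exp\bigl(-t\,\Omega(z)\,\fe(z)\wedge\cdot\,\bigr)
\]
is $2\pi$-periodic in $t$, with $P_{t+s}(z)=P_t(R_sz)P_s(z)$ and $P_t(0)=1$. Fix a unit vector $f_0\perp\fe(0)$ and set $f(z)=\int_0^{2\pi}P_t(z)^{-1}(\fe(R_tz)\wedge f_0)\dd t$. Then $f\perp\fe$, $f(0)\ne0$ and $f(R_tz)=P_t(z)f(z)$. The matrix $F$ with columns $f/|f|$, $\fe\wedge f/|f|$, $\fe$ satisfies $F(R_tz)=D_t(z)F(z)\e^{-t\Omega K}$, which is \eqref{floq}.

(iii) Equation \eqref{floq} says that $2\fh=w_{\partial_\theta}+\Omega\fe$. The definition of $w_V$ gives $V\fe=w_V\wedge\fe$ and $Vw_{\partial_\theta}-\partial_\theta w_V=w_V\wedge w_{\partial_\theta}+w_{[V,\partial_\theta]}$. Therefore
\[
2V\fh=(V\Omega)\fe+\partial_\theta w_V-\fH w_V+w_{[V,\partial_\theta]} .
\]
Finally $L_0(w\cdot n)=(\partial_\theta w-\fH w)\cdot n$ for any vector-valued $w$.
\end{proof}

A \emph{Floquet chart} is either $\R^2\setminus\{0\}$ with the solution (i), or the disc with the solution (ii). The symbol $\Omega'(0)$ always refers to (i). In the coordinates $(r,\theta,\tilde n)$ with $n=F\tilde n$, equation \eqref{floq} gives
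\begin{equation}\label{torus}
L_0=X+\Omega(r)\,\Theta,\qquad X=\partial_\theta\big|_{\tilde n},\qquad\Theta=(K\tilde n)\cdot\nabla_{\tilde n}.
\end{equation}
The fields $X$ and $\Theta$ generate an action of the two-torus that preserves $r$ and $u:=\fe\cdot n=\tilde n_3$.

\subsection{The transported symbol for $\gamma<1$}

\begin{proposition}\label{prop:osc}
Let $0\le\gamma<1$ and $b\in C_c^\infty(\Sigma)$.
\begin{enumerate}[(i)]
\item If $b$ is supported over a Floquet chart, there is a smooth family $B_t$ in $C_c^\infty(\Sigma)$ with $B_0=b$ and
\begin{gather*}
\Wn{B_t}\lesssim1,\qquad\Wn{(\partial_t-L)B_t}+\Wn{B_t-b\circ\Phi^\eps_t}\lesssim\eps^3,\\
\Wn{B_t-b\circ\Phi^0_t}\lesssim\eps\Lambda,\qquad\Wn{\nabla_z(B_t-b\circ\Phi^0_t)}\lesssim\eps\Lambda^2 .
\end{gather*}
In particular $\Wn{b\circ\Phi^\eps_t}\lesssim1$.
\item If $\Omega'(0)=0$, then $\Wn{b\circ\Phi^\eps_t}\lesssim1$ without any condition on the support.
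\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose a compact rotation invariant subset $\cK$ of the chart with $\operatorname{supp}b\subset\cK\times\Sp^2$. By an \emph{amplitude} we mean a smooth function $c$ supported in $\cK\times\Sp^2$, and $|c|_N$ is its $C^N$ norm.

\emph{Step 1: oscillating amplitudes.} There is $N_0=N_0(\gamma)$ such that
\begin{equation}\label{oscbound}
\Wn{\e^{\ii\tau\Omega}c}\lesssim(1+|\tau|/\Lambda)^{N_0}|c|_{N_0}\qquad(\tau\in\R).
\end{equation}
Indeed, multiply $\Omega$ by a cutoff that equals one on $\cK$. If $\eps|\tau|$ is below a small constant, Lemma \ref{lem:FIO} applies to $S=\tau\Omega$. Otherwise $|\tau|/\Lambda\gtrsim\eps^{\gamma-1}$, and \eqref{HS} suffices.

\emph{Step 2: freezing the frequency.} Near $\cK\times\Sp^2$ put $\lambda=\Omega(\sqrt{2h})$. This makes sense also on the disc, where $\Omega$ is analytic in $r^2$. We have $L\lambda=0$ and $\lambda=\Omega(r)+\eps\nu$, where $\nu$ has uniformly bounded derivatives. By \eqref{torus},
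\[
L=X+\lambda\Theta+\eps Y,\qquad Y=L_1-\nu\Theta,\qquad|Yc|_N\lesssim|c|_{N+1}.
\]
Let $\Pi_m$ be the Fourier projection onto $\Theta c=\ii mc$. For an independent real parameter $\mu$, define
\[
\mathcal T_t=\sum_{m\in\Z}\e^{\ii m\mu t}\e^{tX}\Pi_m,\qquad b^{(0)}_t=\mathcal T_tb,\qquad b^{(j)}_t=\eps\int_0^t\mathcal T_{t-s}Yb_s^{(j-1)}\dd s .
\]
All these functions are supported in $\cK\times\Sp^2$. Set $B_t=\sum_{j=0}^Mb_t^{(j)}\big|_{\mu=\lambda}$. Because $L\lambda=0$, no derivative in $\mu$ appears when $L$ is applied to $B_t$. The sum telescopes to
\begin{equation}\label{residual}
(\partial_t-L)B_t=-\eps\,\bigl(Yb^{(M)}_t\bigr)\big|_{\mu=\lambda}.
\end{equation}

\emph{Step 3: estimates.} For all $N,N'$ we have $|\e^{tX}\Pi_mc|_N\lesssim(1+|m|)^{-N'}|c|_{N+N'}$. Inserting the series for each $\mathcal T$ shows that
\[
b_t^{(j)}=\eps^j\int\sum_{\mathbf m\in\Z^{j+1}}\e^{\ii\tau\mu}\,c_{\mathbf m,\mathbf s,t}\dd\mathbf s .
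\]
Here $\mathbf s$ runs over a simplex of volume at most $\Lambda^j$, and $\tau=\tau(\mathbf m,\mathbf s,t)$ satisfies $|\tau|\le|\mathbf m|\Lambda$. The amplitudes do not depend on $\mu$, and $|c_{\mathbf m,\mathbf s,t}|_N\lesssim(1+|\mathbf m|)^{-N'}$ for all $N,N'$.

At $\mu=\lambda$ we write $\e^{\ii\tau\lambda}=\e^{\ii\tau\Omega}\e^{\ii\eps\tau\nu}$ and absorb the second factor into the amplitude. As $\eps\Lambda\le1$, this costs only a power of $1+|\mathbf m|$. By \eqref{oscbound}, the $j$th term of $B_t$ is $\Or((\eps\Lambda)^j)$ in $\Wn\cdot$. Likewise
\[
b_t^{(0)}\big|_{\mu=\lambda}-b\circ\Phi^0_t=\sum_m\e^{\ii mt\Omega}\bigl(\e^{\ii\eps mt\nu}-1\bigr)\e^{tX}\Pi_mb
\]
is $\Or(\eps\Lambda)$ in $\Wn\cdot$. A derivative in $z$ produces terms of the same form with an extra factor at most $C\Lambda(1+|\mathbf m|)$.

Choose $M$ with $(\eps\Lambda)^M\lesssim\eps^4$. Then \eqref{residual} is $\Or(\eps^5)$ uniformly, and integration along the flow gives $|B_t-b\circ\Phi^\eps_t|\lesssim\eps^4$. By \eqref{energy} both functions are supported in a fixed compact set. So \eqref{HS} gives the two bounds of order $\eps^3$.

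(ii) We first change variables so that the origin is almost invariant. Write $h_1=\sqrt3\,\fh_c\cdot n+z\cdot Gn$ with a $2\times3$ matrix $G$, so that $\dot z=Jz+\eps JGn$. As $\Omega'(0)=0$, formula \eqref{HF} with $V=\partial_r$ at $r=0$ reads
\[
2\partial_r\fh=(\partial_\theta-\fH(0))\,w_{\partial_r}(0,\theta).
\]
The left side contains only the harmonics $\e^{\pm\ii\theta}$. So we may replace $w_{\partial_r}(0,\cdot)$ by its part $w$ in these harmonics. Then $\frac{\sqrt3}2r\,w\cdot n=z\cdot\Gamma n$ for a matrix $\Gamma$, and the equation becomes $\Gamma\fH(0)-J\Gamma=G$. Consequently $\tilde z=z-\eps J\Gamma n$ obeys
\[
\dot{\tilde z}=J\tilde z-\eps J\Gamma\bigl(\fH(z)-\fH(0)\bigr)n .
\]
For fixed $n$ this change of variables is a translation, so it preserves $\Wn\cdot$. We use the new variables and drop the tilde. The generator is now $L_0+\eps Y_0$, where $Y_0$ has coefficients polynomial in $(z,n,\eps)$ and its $z$-component is $\Or(|z|+\eps)$ on bounded sets. The conserved energy is $h=I+\eps k$ with $k$ polynomial.

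Cut $b$ off smoothly at radius $C\sqrt\eps$, with $C$ large. The transported inner piece is bounded and, by conservation of energy, supported in $|z|\lesssim\sqrt\eps$. So it is $\Or(1)$ in $\Wn\cdot$ by \eqref{HS}.

For the outer piece we repeat Steps 1--3 with the solution from Lemma \ref{lem:floquet}(i), with $\cK=\{C\sqrt\eps\le r\le r_2\}$ for a fixed $r_2$, and with
\[
|c|_N=\max_{i+j+|\beta|\le N}\sup\bigl|(r\partial_r)^i\partial_\theta^j\partial_n^\beta c\bigr| .
\]
The outer piece is uniformly bounded in these norms. The facts used in the three steps remain true:
\begin{itemize}
\item We have $\eps^{|\alpha|/2}|\partial_z^\alpha c|\lesssim|c|_{|\alpha|}$. Since $\Omega'(0)=0$, the function $\Omega-\Omega(0)$, cut off to $\sqrt\eps\lesssim r\lesssim1$, has $z$-derivatives $\Or(r^{2-|\alpha|})$. Hence Lemma \ref{lem:FIO} applies to $\tau$ times this function for small $\eps|\tau|$, and \eqref{oscbound} holds.
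\item The torus action is smooth in $(r,\theta,n)$ up to $r=0$ and preserves $r$. So the bounds for $\e^{tX}\Pi_m$ hold.
\item We have $\nu=k\int_0^1\Omega'(\rho_\tau)\rho_\tau^{-1}\dd\tau$ with $\rho_\tau=(r^2+2\tau\eps k)^{1/2}$. The function $\Omega'(\rho)/\rho$ is analytic, so all derivatives $(r\partial_r)^i\partial_\theta^j\partial_n^\beta\nu$ are uniformly bounded on $\cK$. The same is true for the coefficients of $Y_0$ with respect to $r\partial_r,\partial_\theta,\nabla_n$, because its $z$-component is $\Or(r+\eps)$. Thus $Y=Y_0-\nu\Theta$ satisfies $|Yc|_N\lesssim|c|_{N+1}$.
\end{itemize}
This gives $\Wn{B_t}\lesssim1$ and $\Wn{B_t-b\circ\Phi^\eps_t}\lesssim\eps^3$ for the outer piece.
\end{proof}

\subsection{Averaging near the origin}

It remains to treat $\Omega'(0)\neq0$, which occurs at one-photon resonance.

\begin{proposition}\label{prop:cone}
Let $\Omega'(0)\ne0$ and $v=\frac{\sqrt3}{2r}\,\Omega'(r)\,\fe\cdot n$. There are $C_0,r_1>0$ such that, for $C_0\sqrt\eps\le r\le r_1$ and all $t\in\R$,
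\[
\bigl|Z_t(z,n)-R_{t+\eps tv(z,n)}\,z\bigr|\lesssim\frac\eps r+\frac{\eps^2|t|}{r^2}+\frac{\eps^3t^2}{r^3}.
\]
\end{proposition}

\begin{proof}
By \eqref{energy}, for large $C_0$ the radius stays in $[r/2,2r]$ and changes by $\Or(\eps/r)$. Write $g=\Or_*(r^{-j})$ if $g$, $r\partial_rg$ and $\partial_\theta g$ are $\Or(r^{-j})$. Since $L_1=r^{-1}(\partial_rh_1\,\partial_\theta-\partial_\theta h_1\,\partial_r)$ and $\partial_\theta h_1=\Or(r)$, such a $g$ has $L_1g=\Or(r^{-j-1})$. Along a trajectory $L_0g=\dot g-\eps L_1g$, and so
\begin{equation}\label{parts}
\int_0^t(L_0g)\circ\Phi^\eps_s\dd s=\Or\bigl(r^{-j}+\eps|t|r^{-j-1}\bigr).
\end{equation}

We first show that $u=\fe\cdot n$ is almost conserved. We have $\dot u=\eps L_1u$ with
\[
L_1u=\sqrt3\,\bigl[(\partial_I\fh\cdot n)(\partial_\theta\fe\cdot n)-(\partial_\theta\fh\cdot n)(\partial_I\fe\cdot n)\bigr].
\]
The derivatives of $\fe$ are orthogonal to $\fe$. So the mean of $L_1u$ over rotations about $\fe$ is $\frac{\sqrt3}2(1-u^2)(\partial_I\fh\cdot\partial_\theta\fe-\partial_\theta\fh\cdot\partial_I\fe)$. After an integration by parts, the $\theta$-integral of the last bracket is $\partial_I\int\fh\cdot\partial_\theta\fe\dd\theta$. This vanishes because $\partial_\theta\fe=2\fh\wedge\fe$. Thus $L_1u$ has mean zero under the torus action.

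The function $rL_1u$ is smooth up to $r=0$ and quadratic in $n$. It therefore contains only torus modes $(l,m)\ne(0,0)$ with $|m|\le2$, and its coefficients decay rapidly in $l$. On such a mode $L_0$ acts as $\ii(l+m\Omega(r))$. Since $\Omega'(0)\ne0$, we can choose $r_1$ so that $|l+m\Omega(r)|\gtrsim r$ for all these modes and $0<r\le2r_1$. Dividing mode by mode gives $L_1u=L_0g$ with $g=\Or_*(r^{-2})$. By \eqref{parts}, $u$ changes by $\Or(\eps r^{-2}+\eps^2|t|r^{-3})$. Taking into account the change of the radius, $v$ changes by $\Or(\eps r^{-3}+\eps^2|t|r^{-4})$.

Finally, \eqref{HF} with $V=\partial_r$ gives
\[
\dot\theta=1+\eps\,\partial_Ih_1=1+\eps v+\eps L_0\bigl(\tfrac{\sqrt3}{2r}\,w_{\partial_r}\cdot n\bigr),
\]
and the function in the bracket is $\Or_*(r^{-1})$. Using \eqref{parts} again,
\[
\theta(t)=\theta+t+\eps tv(z,n)+\Or\bigl(\eps r^{-1}+\eps^2|t|r^{-3}+\eps^3t^2r^{-4}\bigr).
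\]
Multiplying the error by $r$ and adding the radial error proves the claim.
\end{proof}

\section{The Jaynes--Cummings model}\label{sec:JC}

We now test the estimates on the resonant Jaynes--Cummings model, $\fh=(q,-p,\frac12)$. With $s=\sqrt3\,n$ its symbol is
\[
h=\bigl(I+\tfrac\eps2s_3\bigr)+\eps\,(qs_1-ps_2).
\]

\begin{theorem}[Optimality]\label{thm:sharp}
For this Hamiltonian and every $T>0$ the following hold.
\begin{enumerate}[(i)]
\item Each of the four bounds in Theorem \ref{thm:long} is attained. That is, there is $a\in C_c^\infty(\Sigma)$ of the corresponding type for which $\cE_\gamma(a)$ is bounded below by a positive multiple of the stated power of $\eps$, for every $\gamma$ in the stated range.
\item There is a scalar $a\in C_c^\infty(\Sigma)$, vanishing near $z=0$, with $\cE_1(a)\gtrsim1$.
\item There is a canonical $a\in C_c^\infty(\Sigma)$, vanishing near $z=0$, with $\cE_\gamma(a)\gtrsim\eps^{2-3\gamma}$ for $\frac12<\gamma\le\frac23$.
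\end{enumerate}
\end{theorem}

Since $\cE_\gamma$ increases with $\gamma$, the thresholds $\frac12$, $\frac23$ and $1$ for convergence are all sharp.

\begin{proof}
Put $\zeta=q-\ii p$. The two summands of $h$ commute, both classically and after quantization. The first generates a joint rotation, which multiplies $\zeta$ by $\e^{\ii t}$ and fixes $I$ and $s_3$ in both theories. The second quantizes to $\eps\hat k$ with $\hat k=\hat q\sigma_1-\hat p\sigma_2$. In the Hermite basis $\hat\zeta|j\rangle=\sqrt{2\eps(j+1)}\,|j+1\rangle$, and
\begin{equation}\label{JCspec}
|j,\pm\rangle:=\tfrac1{\sqrt2}\bigl(|j-1,\uparrow\rangle\pm|j,\downarrow\rangle\bigr),\qquad\hat k\,|j,\pm\rangle=\pm\sqrt{2\eps j}\,|j,\pm\rangle\quad(j\ge1).
\end{equation}
The remaining basis vector $|0,\downarrow\rangle$ is annihilated by $\hat k$. In Lemma \ref{lem:floquet}(i) we may take $\Omega=2r$ and $\fe=(\cos\theta,\sin\theta,0)$.

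Our observables are polynomials times a cutoff $\chi(I)$. Our test states are Hermite or coherent states, tensored with a spin state and concentrated where $\chi=1$. The evolution changes the Hermite index by at most one. By the functional calculus for the oscillator, dropping $\chi$ changes the quantum expectation values by $\Or(\eps^\infty)$. For coherent states the same holds on the classical side, by \eqref{energy} and the Gaussian decay of the Wigner function.

\emph{The range $\gamma\le\frac12$.} Let $\chi=1$ near zero and use the oscillator vacuum. We remove the joint rotation and rescale $z$ by $\sqrt\eps$. In the time $\tau=\sqrt\eps\,t$ we obtain the model with Hamiltonian $qs_1-ps_2$ and $\eps=1$. Its classical generator is $L=L_0+L_1$ with
\[
L_1=-s_2\partial_q-s_1\partial_p,\qquad L_0s=\bigl(-2ps_3,\,-2qs_3,\,2(qs_2+ps_1)\bigr).
\]
Its quantum generator on canonical symbols is $L_{\rm qu}=L_0+\cP L_1$. Expectation values of polynomials are smooth in $\tau$. The $k$th derivative of $E_\tau(a)$ at zero has the symbol $-d_k$, where $d_k=\cP L^ka-L_{\rm qu}^k\cP a$. These symbols satisfy
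\[
d_0=0,\qquad d_{k+1}=L_{\rm qu}d_k+\cP L_1\cQ L^ka .
\]
We use $\cP(s_i^3)=\frac95s_i$ and $\cP(s_is_j^2)=\frac35s_i$ for $i\ne j$.

For $a=s_3^2-1$ we have $La=4s_3(qs_2+ps_1)$. Hence $d_1=0$ and
\[
d_2=-4\cP\bigl(s_3(s_1^2+s_2^2)\bigr)=-\tfrac{24}5s_3 .
\]
In the spin-up state the error is $\frac{12}5\tau^2+\Or(\tau^3)$. Taking $\tau$ to be a small multiple of $\eps^{1/2-\gamma}$ gives $\cE_\gamma(\chi\,(s_3^2-1))\gtrsim\eps^{1-2\gamma}$.

For $a=q$ we find $Lq=-s_2$, $L^2q=2qs_3$, $L^3q=-2s_2s_3+4q(qs_2+ps_1)$ and
\[
\cQ L^4q=4q\,(3+s_3^2-3s_2^2-s_1^2)-8ps_1s_2 .
\]
Hence $d_k=0$ for $k\le4$, and $d_5=\cP L_1\cQ L^4q=\frac{72}5s_2$. In the spin state with $\sigma_2=1$, the expectation of $E_\tau(\zeta)$ thus has real part $-\frac3{25}\tau^5+\Or(\tau^6)$. Undoing the scaling gives a factor $\sqrt\eps$, so $\cE_\gamma(\chi\zeta)\gtrsim\eps^{3-5\gamma}$.

Since $(\chi\zeta)\circ R_t=\e^{\ii t}\chi\zeta$, formula \eqref{Escalar} yields $\cE_\gamma(\chi\zeta)\le T\eps^{1-\gamma}\cE_\gamma(L_1(\chi\zeta))$, where $L_1$ is again the operator of Section \ref{sec:weyl}. So the canonical symbol $L_1(\chi\zeta)$ has error $\gtrsim\eps^{2-4\gamma}$.

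\emph{Scalar observables for $\frac12<\gamma\le1$.} Let $a=\chi\zeta$, $t=T'\eps^{-\gamma}$ with $0<T'\le T$ small, $x_0=\pi/\sqrt3$ and $\rho=\eps t/x_0$. Then $\sqrt\eps=o(\rho)$. For $\gamma<1$ we keep $\chi$ as before. For $\gamma=1$ the radius $\rho$ is a small constant, and we take $\chi=1$ near $\rho^2/2$ and $\chi=0$ near zero. Let $\psi$ be the spin-up coherent state centred at $z=(\rho,0)$.

For $r\asymp\rho$, Proposition \ref{prop:cone} gives
\[
\zeta\circ\Phi^\eps_t=\zeta\,\e^{\ii t}\e^{\ii\sqrt3\,\eps tu/r}+\Or(1/t),
\]
and $1/t=o(\rho)$. The Wigner function of $\psi$ concentrates at $r=\rho(1+o(1))$ and has the spin factor $1+\sqrt3\,n_3$. Since $\fe\perp e_3$, we have $\langle(1+\sqrt3\,n_3)\e^{\ii\pi u}\rangle=0$. So the classical expectation is $o(\rho)$.

On the quantum side, \eqref{JCspec} shows that, up to an operator of norm $\Or(\sqrt\eps)$, $\hat\zeta$ maps each $|j,\pm\rangle$ to a multiple of $|j+1,\pm\rangle$. Conjugation by $\e^{\ii t\hat k}$ multiplies this matrix element by $\exp\bigl(\pm\ii t\sqrt{2\eps}(\sqrt{j+1}-\sqrt j)\bigr)$. The Poisson distribution of $j$ in $\psi$ concentrates at $2\eps j=\rho^2(1+o(1))$, where this factor tends to $\e^{\pm\ii x_0}$. Hence
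\[
\e^{\ii t\hat k}\hat\zeta\,\e^{-\ii t\hat k}\psi=\hat\zeta\,\bigl(\cos x_0+\ii\sin x_0\operatorname{sgn}\hat k\bigr)\psi+o(\rho).
\]
The operator $\operatorname{sgn}\hat k$ flips the spin, so the quantum expectation is $\rho\,\e^{\ii t}\cos x_0+o(\rho)$. As $\cos x_0\ne0$, we get $\|E_t(a)\|\gtrsim\rho\gtrsim\eps^{1-\gamma}$. This completes (i) and proves (ii).

\emph{Proof of (iii).} Let $a=\chi(I)s_3$ with $\chi\in C_c^\infty(0,\infty)$ real and equal to one near $\frac12$. We test with $|j,\uparrow\rangle$, where $x:=\eps(j+\frac12)=\frac12+\Or(\eps)$, at times $1\le t\lesssim\eps^{-\gamma}$. By \eqref{JCspec} the quantum expectation is $\cos2t+\Or(\eps t)$.

By Proposition \ref{prop:osc} we may replace $\Phi^\eps$ by $\Phi^0$ on the classical side, at the cost $\Or(\eps^{1-\gamma})$. The upper left entry of $\Op_{\Sp^2}(a\circ\Phi^0_t)$ is $\chi(I)\cos(2t\sqrt{2I})$. Mehler's formula states that
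\[
\Op(\e^{\ii\tau I})=\bigl(1+\tfrac14\eps^2\tau^2\bigr)^{-1/2}\exp\bigl(\tfrac{2\ii}\eps\arctan(\tfrac{\eps\tau}2)\,\Op(I)\bigr).
\]
Its cubic term is the familiar source of the Airy scale $\eps^{2/3}$, see \cite{HZ19}. Fourier inversion in $I$, with $\tau=t\xi$, gives
\[
\langle j|\Op\bigl(\chi\e^{2\ii t\sqrt{2I}}\bigr)|j\rangle=\frac t{2\pi}\iint\chi(I)\,\e^{\ii t(2\sqrt{2I}+\xi(x-I))}A(\xi)\dd I\dd\xi ,
\]
where
\[
A(\xi)=\bigl(1+\tfrac14\eps^2t^2\xi^2\bigr)^{-1/2}\exp\Bigl(\ii x\bigl[\tfrac2\eps\arctan\tfrac{\eps t\xi}2-t\xi\bigr]\Bigr).
\]
Large $\xi$ contribute $\Or(t^{-\infty})$, by integration by parts in $I$. On compact sets all derivatives of $A$ are bounded, because $\eps^2t^3\lesssim1$. The only critical point is $I=x$, $\xi=2/\sqrt{2x}$, and the Hessian there has determinant $-1$. Stationary phase gives
\[
\e^{2\ii t\sqrt{2x}}A\bigl(2/\sqrt{2x}\bigr)+\Or(1/t)=\e^{\ii(2t-\eps^2t^3/3)}+\Or(\eps t+1/t).
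\]
Choose $t=\frac12\min(T,1)\,\eps^{-\gamma}+\Or(1)$ with $\cos2t=0$, and take real parts. This yields
\[
\|E_t(a)\|\ge\sin(\eps^2t^3/3)-\Or(\eps^{1-\gamma}+\eps^\gamma).
\]
For $\frac12<\gamma\le\frac23$ the error term is $o(\eps^{2-3\gamma})$, which proves (iii).
\end{proof}

\begin{thebibliography}{CMAT26}\small

\bibitem[AF78]{AF78} K. Asada and D. Fujiwara. On some oscillatory integral transformations in $L^2(\R^n)$. \emph{Japan. J. Math.} 4:299--361, 1978.

\bibitem[As16]{As16} M. Assal. Long time semiclassical Egorov theorem for $\hbar$-pseudodifferential systems. arXiv:1602.06856, 2016.

\bibitem[BG04]{BG04} J. Bolte and R. Glaser. A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators. \emph{Comm. Math. Phys.} 247:391--419, 2004.

\bibitem[BGK01]{BGK01} J. Bolte, R. Glaser and S. Keppeler. Quantum and classical ergodicity of spinning particles. \emph{Ann. Phys.} 293:1--14, 2001.

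\bibitem[BGP99]{BGP99} D. Bambusi, S. Graffi and T. Paul. Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time. \emph{Asymptot. Anal.} 21:149--160, 1999.

\bibitem[BR02]{BR02} A. Bouzouina and D. Robert. Uniform semiclassical estimates for the propagation of quantum observables. \emph{Duke Math. J.} 111:223--252, 2002.

\bibitem[CMAT26]{CMAT26} H. F. A. Coleman, R. A. Morrison, A. D. Armour and E. K. Twyeffort. Convergence to semiclassicality in the quantum Rabi model. arXiv:2604.09314, 2026.

\bibitem[GLT]{GLT} O. Gat, M. Lein and S. Teufel. Semiclassics for particles with spin via a Wigner--Weyl-type calculus. arXiv:1307.8068, 2013.

\bibitem[GLT13]{GLT13} O. Gat, M. Lein and S. Teufel. Resonance phenomena in the interaction of a many-photon wave packet and a qubit. \emph{J. Phys. A} 46:315301, 2013.

\bibitem[HZ19]{HZ19} B. Hanin and S. Zelditch. Interface asymptotics of Wigner--Weyl distributions for the harmonic oscillator. arXiv:1903.12524, 2019.

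\bibitem[Ka76]{Ka} T. Kato. \emph{Perturbation Theory for Linear Operators}, 2nd edition. Springer, 1976.

\bibitem[RR19]{RR19} J. E. Runeson and J. O. Richardson. Spin-mapping approach for nonadiabatic molecular dynamics. arXiv:1904.08293, 2019.

\bibitem[RS03]{RS} M. Ruzhansky and M. Sugimoto. Global $L^2$-boundedness theorems for a class of Fourier integral operators. arXiv:math/0311219, 2003.

\bibitem[St57]{St57} R. L. Stratonovich. On distributions in representation space. \emph{Sov. Phys. JETP} 4:891, 1957.

\bibitem[VG89]{VG89} J. C. V\'arilly and J. M. Gracia-Bond\'ia. The Moyal representation for spin. \emph{Ann. Phys.} 190:107--148, 1989.

\bibitem[Zw12]{Zw12} M. Zworski. \emph{Semiclassical Analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
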